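\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\ddc}{dd^c}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Linearization and Uniqueness]{Linearization and Uniqueness of Monge--Amp\`ere Potentials in Big Cohomology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex Monge--Amp\`ere equations; implicit function theorem; uniqueness; degree}
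\subjclass[2020]{32W20, 32U15, 32Q20, 47H11}

\begin{abstract}
We prove an implicit function theorem for degenerate complex Monge--Amp\`ere equations with $L^p$ densities in big cohomology classes. As a consequence, twisted K\"ahler--Einstein currents in the subcritical range are generically finite in number, with signed count one. Their number is stable under weak perturbations of the density, and a first eigenvalue decides whether they are stably unique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yau's proof of the Calabi conjecture \cite{Yau} has two ingredients: a priori estimates and the implicit function theorem. The uniform estimate has been carried over to rough densities, singular varieties and big classes \cite{Kol,EGZ,BEGZ}. The implicit function theorem has, to our knowledge, not been available in this generality, because the linearized operator is not uniformly elliptic and has no Schauder theory. Existence is therefore usually obtained by variational methods \cite{BBGZ,BBEGZ,DZ}. For a positive Einstein constant, uniqueness is obtained from convexity \cite{Ber15,BBEGZ} or from the smallness of a parameter \cite{LP,DZZ}. This paper supplies the missing tool and applies it to uniqueness.

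\medskip
We first set up the notation. Let $(X,\omega_X)$ be a compact K\"ahler manifold of dimension $n$, let $dV$ be the probability measure proportional to $\omega_X^n$, and let $\ddc=i\partial\bar\partial$. Fix a smooth closed real $(1,1)$-form $\theta$ whose class is big. We write $\cH$ for the set of $\theta$-psh functions with minimal singularities. The subsets of $\cH$ and $\PSH(X,\theta)$ defined by $\sup_Xu=0$ are denoted by $\cH_0$ and $\PSH_0$. Put $\theta_u=\theta+\ddc u$ and $\MA(u)=\theta_u^n/\Vol(\theta)$. By a \emph{density} we mean a function $f\geq0$ with $\int_Xf\,dV=1$ that lies in $L^p(dV)$ for some $p>1$.

For $\lambda>0$ we consider the mean field equation
\begin{equation}\label{eq:MF}
\MA(\f)=\frac{e^{-\lambda\f}f\,dV}{\int_Xe^{-\lambda\f}f\,dV},\qquad \f\in\cH_0 .
\end{equation}
When $\log f$ is a difference of quasi-psh functions, this is the twisted K\"ahler--Einstein equation of Darvas and Zhang \cite{DZ},
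\[
\ric\theta_\f=\lambda\theta_\f+\eta,\qquad \eta:=\ric\omega_X-\lambda\theta-\ddc\log f .
\]
Through a resolution, it includes the corresponding equations on klt pairs. Dang, Zhang and Zhou \cite{DZZ}, extending work of Lu and Phung \cite{LP}, proved that \eqref{eq:MF} has exactly one solution when $\lambda$ is small. We describe the solutions without this smallness assumption.

Let $\cD$ be the vector space spanned by differences of elements of $\cH$. For $\f\in\cH$ and $k\geq0$ set
\begin{equation}\label{eq:minmax}
Q_\f(v)=\frac n{\Vol(\theta)}\int_{{\rm Amp}(\theta)}dv\wedge d^cv\wedge\theta_\f^{n-1},\qquad
\Lambda_k(\f)=\inf_W\max_{v\in W\setminus0}\frac{Q_\f(v)}{\int_Xv^2\,\MA(\f)},
\end{equation}
where $W$ runs over the $(k+1)$-dimensional subspaces of $\cD$ that inject into $L^2(\MA(\f))$. A solution $\f$ of \eqref{eq:MF} is \emph{nondegenerate} if $\Lambda_k(\f)\neq\lambda$ for all $k$. Its \emph{index} is $\ind(\f)=\#\{k\geq1:\Lambda_k(\f)<\lambda\}$.

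Let $E$ be the Monge--Amp\`ere energy and put $\cL_\lambda(u)=\lambda E(u)+\log\int_Xe^{-\lambda u}f\,dV$. Tian's invariant and the Moser--Trudinger threshold (or analytic delta invariant) are
\[
\alpha(f)=\sup\Big\{\lambda:\sup_{u\in\PSH_0}\int_Xe^{-\lambda u}f\,dV<\infty\Big\},\qquad
\delta(f)=\sup\Big\{\lambda:\sup_{\cH}\cL_\lambda<\infty\Big\}.
\]
They satisfy $0<\alpha(f)\leq\delta(f)$. We call $(\lambda,f)$ \emph{subcritical} if one of the following holds:
\begin{itemize}
\item[(a)] $\lambda<\alpha(f)$;
\item[(b)] $\lambda<\delta(f)$ and $f=e^{-\psi}$ with $\psi$ quasi-psh.
\end{itemize}
No sign is required of $\eta$.

\begin{theorem}\label{thm:count}
Let $(\lambda,f)$ be subcritical.
\begin{enumerate}
\item The solutions of \eqref{eq:MF} form a nonempty set, compact for uniform convergence.
\item If all of them are nondegenerate, then they are finite in number and
\[\sum_\f(-1)^{\ind(\f)}=1 .\]
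\item For $h$ in an open dense subset of $C^\infty(X)$, all solutions for the density proportional to $e^hf$ are nondegenerate.
\item If every solution has $\Lambda_1(\f)>\lambda$, the solution is unique. If some solution has $\Lambda_1(\f)<\lambda$, it is not unique.
\end{enumerate}
\end{theorem}

This count survives very rough perturbations. Let $\lambda_j\to\lambda$, and let $f_j$ be densities with $f_j\,dV\to f\,dV$ weakly. We say that $(\lambda_j,f_j)$ is an \emph{admissible approximation} of $(\lambda,f)$ if one of the following holds:
\begin{itemize}
\item[(a$'$)] (a) holds, and $\|e^{-\lambda_ju}f_j\|_p\leq B$ for some $p>1$, $B>0$, all $j$ and all $u\in\PSH_0$;
\item[(b$'$)] (b) holds, $\lambda_j=\lambda$, and $f_j=e^{-\psi_j}$ with $|\psi_j-\psi|\leq A$ and $\ddc\psi_j\geq-A\omega_X$ for some $A$.
\end{itemize}
By H\"older's inequality, (a$'$) holds whenever $f_j$ is bounded in $L^{r}$ and $\lambda<(1-1/r)\alpha(1)$.

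\begin{theorem}\label{thm:stable}
Let $(\lambda,f)$ be subcritical.
\begin{enumerate}
\item Suppose that all solutions of \eqref{eq:MF} are nondegenerate, and let $(\lambda_j,f_j)$ be an admissible approximation. For large $j$ there is an index-preserving bijection between the solutions for $(\lambda_j,f_j)$ and those for $(\lambda,f)$, and corresponding solutions converge uniformly.
\item Suppose that $\lambda<\alpha(f)$. Then the solution is eventually unique along every admissible approximation if and only if every solution of \eqref{eq:MF} has $\Lambda_1(\f)>\lambda$.
\end{enumerate}
\end{theorem}

For positive twists we verify the criterion by a Lichnerowicz inequality.

\begin{theorem}\label{thm:lich}
Assume {\rm(b)} and $\eta\geq0$. Then every solution has $\Lambda_1(\f)\geq\lambda$. If $\eta$ locally dominates a K\"ahler form on an open set of full measure, the inequality is strict. In that case the solution is unique, and it is eventually unique along every admissible approximation, whether or not the approximating twists are positive.
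\end{theorem}

These results rest on the following Taylor formula. Let $\cC(p,B)$ be the set of $\f\in\cH_0$ with $\MA(\f)=F\,dV$ and $\|F\|_p\leq B$. The function $F$ may be discontinuous and may vanish on open sets.

\begin{theorem}\label{thm:linear}
Let $\f\in\cC(p,B)$ with $p>1$, and put $\mu=\MA(\f)$. For $h\in L^\infty(\mu)$ define $S(h)\in\cD$ by
\[
\MA(\f+S(h))=\frac{e^h\mu}{\int_Xe^h\,d\mu},\qquad\int_XS(h)\,d\mu=0 .
\]
There are a compact self-adjoint operator $G_\f\geq0$ on $L^2(\mu)$ and a constant $C=C(X,\omega_X,\theta,p,B)$ such that, for every $h\in L^\infty(\mu)$,
\begin{equation}\label{eq:taylor}
\int_X|S(h)+G_\f h|\,d\mu\leq C\Big(\log\int_Xe^h\,d\mu-\int_Xh\,d\mu\Big).
\end{equation}
The kernel of $G_\f$ consists of the constants, and its nonzero eigenvalues are the numbers $1/\Lambda_k(\f)$, $k\geq1$. Moreover $\Lambda_1(\f)\geq1/C$, and each $\Lambda_k$ is continuous on $\cC(p,B)$ under weak convergence of Monge--Amp\`ere measures.
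\end{theorem}

The right-hand side of \eqref{eq:taylor} is a relative entropy, and is quadratic for small $h$. Thus the solution operator is differentiable, with derivative minus the Green operator of $\theta_\f$. The resulting implicit function theorem is Theorem~\ref{thm:ift}. The bound $\Lambda_1\geq1/C$ and Theorem~\ref{thm:count}(4) recover the uniqueness theorem of \cite{DZZ}.

The idea of the proof is as follows. By the arithmetic--geometric mean inequality, a difference of two potentials is a subsolution of the linearized equation. The defect is a positive measure. Its mass is fixed by cohomology and equals a relative entropy, so no estimate on second derivatives is needed. We test this defect against a second difference quotient, which is bounded thanks to the Lipschitz stability estimate of \cite{LP,DZZ}.

For smooth K\"ahler metrics, the role of the first eigenvalue goes back to Aubin \cite{Aub} and Bando--Mabuchi \cite{BM}. The variational theory of \eqref{eq:MF} is due to Berman \cite{Berm}, and its degree theory on Riemann surfaces to Li \cite{Li} and Chen--Lin \cite{CL}. A spectral theory of singular K\"ahler metrics was developed from Sobolev inequalities by Guo, Phong, Song and Sturm \cite{GPSS}. For optimal transport, differentiability with respect to regular densities is proved in \cite{GS} by elliptic regularity. Our results do not cover $\lambda\geq\delta(f)$, and they cover $\alpha(f)\leq\lambda<\delta(f)$ only in case (b). They also do not decide uniqueness itself in the borderline case $\Lambda_1=\lambda$.

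\subsection*{Organization of the paper}
Section~\ref{sect:prelim} collects the results we quote. Section~\ref{sect:linear} proves Theorem~\ref{thm:linear} and the implicit function theorem. Theorems~\ref{thm:count}, \ref{thm:stable} and \ref{thm:lich} are proved in Section~\ref{sect:unique}.

\section{Preliminaries}\label{sect:prelim}

Constants may depend on $(X,\omega_X,\theta)$ without mention, and $\|\cdot\|_p$ is the norm of $L^p(dV)$. Elements of $\cD$ are bounded functions on the ample locus ${\rm Amp}(\theta)$. Their sup norms are taken there, and all measures below are carried by this set. Uniform convergence in $\cH$ refers to differences. We write $\nu\propto\nu'$ for proportional measures.

\subsection{Non-pluripolar products}
For $u_1,\dots,u_n\in\cH$, the mixed product $\MA(u_1,\dots,u_n)=\theta_{u_1}\wedge\dots\wedge\theta_{u_n}/\Vol(\theta)$ is a probability measure, weakly continuous under uniform convergence \cite{BEGZ}. If $\MA(u_i)=f_i\mu$ for all $i$, then by \cite{Din} and \cite[Proposition 1.11]{BEGZ},
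\begin{equation}\label{eq:mixed}
\MA(u_1,\dots,u_n)\geq(f_1\cdots f_n)^{1/n}\mu .
\end{equation}
By \cite[Theorem 1.14]{BEGZ}, $Q_\f$ is a finite nonnegative quadratic form on $\cD$, whose symmetric bilinear form is
\begin{equation}\label{eq:ibp}
Q_\f(v,w)=-\frac n{\Vol(\theta)}\int_{{\rm Amp}(\theta)}v\,\ddc w\wedge\theta_\f^{n-1}.
\end{equation}

The space $\cD$ is dense in $L^2(F\,dV)$ for every density $F$. Indeed, take $\rho\in\PSH(X,\theta-\varepsilon\omega_X)$ and let $V_\theta$ be the largest nonpositive $\theta$-psh function. If $a$ is smooth and small in $C^2$, then $\max(\rho+a,V_\theta-j)-\max(\rho,V_\theta-j)$ belongs to $\cD$ and tends to $a$ boundedly almost everywhere.

\subsection{Energy and geodesics}
The energy is defined on $\cH$ by $E(V_\theta)=0$ and
\begin{equation}\label{eq:energy}
E(u)-E(v)=\frac1{n+1}\sum_{j=0}^n\int_X(u-v)\,\MA(u^{(j)},v^{(n-j)}),
\end{equation}
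where the superscripts count repetitions. It is concave and nondecreasing, and \cite{BEGZ,BBGZ}
\begin{equation}\label{eq:concave}
\int_X(u-v)\,\MA(u)\leq E(u)-E(v)\leq\int_X(u-v)\,\MA(v).
\end{equation}
Let $\mathbb S=\{\zeta\in\mathbb C:0<{\rm Re}\,\zeta<1\}$ and write $t={\rm Re}\,\zeta$. Any $u_0,u_1\in\cH$ are joined by a geodesic $u_t\in\cH$. It is $\theta$-psh on $\mathbb S\times X$, uniformly Lipschitz in $t$, and $E(u_t)$ is affine \cite[Section 3]{DDL}. Applying \eqref{eq:concave} to $u_t,u_0$ and letting $t\to0$ gives
\begin{equation}\label{eq:slope}
E(u_1)-E(u_0)\leq\int_X\dot u_0\,\MA(u_0).
\end{equation}

\subsection{Stability estimates}

\begin{theorem}\label{thm:known}
Fix $p>1$ and $B>0$.
\begin{enumerate}
\item {\rm\cite[Theorems A and 4.1]{BEGZ}} Each density $F$ with $\|F\|_p\leq B$ satisfies $F\,dV=\MA(\f)$ for a unique $\f\in\cH_0$, and $\f\geq V_\theta-C(p,B)$.
\item {\rm\cite[Theorem 3.2]{DZZ}} If $\f,\f'\in\cC(p,B)$ have densities $F,F'$, then
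\[\sup|\f-\f'|\leq C(p,B)\,\|F^{1/n}-F'^{1/n}\|_{np}.\]
\item {\rm\cite[Proposition 5.2]{GZ}, \cite[Theorem 4.1]{DZZ}} A sequence in $\cC(p,B)$ that is Cauchy in $L^1(dV)$ is uniformly Cauchy.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:compact}
The set $\cC(p,B)$ is compact for uniform convergence. On it, uniform convergence is equivalent to weak convergence of the densities in $L^p(dV)$.
\end{corollary}

\begin{proof}
Any sequence has a subsequence along which the potentials converge in $L^1$ and the densities converge weakly in $L^p$. By (3) the potentials converge uniformly, so the limit potential has the limit density. By (1), each of the two limits determines the other.
\end{proof}

\subsection{Convexity theorems}

\begin{theorem}\label{thm:bern}
Let $\Phi_t$ depend on $\zeta\in\mathbb S$ only through $t$.
\begin{enumerate}
\item {\rm\cite{Ber09,BL}} Suppose that $\Phi$ is psh on $\mathbb S\times\{|z|<3r\}\subset\mathbb S\times\mathbb C^n$, and let $\xi$ be a finite measure on $\{|z|\leq r\}$. Then
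\[
N(t)=\log\sup\Big\{\Big|\int g\,d\xi\Big|^2:\ g\in\mathcal O(|z|<re^t),\ \int_{|z|<re^t}|g|^2e^{-\Phi_t}\leq1\Big\}
\]
is convex on $(0,1)$.
\item {\rm\cite{BP,Ber15}} Suppose that $X$ is projective, that $\Phi$ is $\ric\omega_X$-psh on $\mathbb S\times X$ and uniformly Lipschitz in $t$, and that $e^{-\Phi_0}$ is integrable. Then $-\log\int_Xe^{-\Phi_t}dV$ is convex on $[0,1]$.
\end{enumerate}
\end{theorem}

In (1), the substitution $z=e^\zeta w$ makes the domain a product and turns $\xi$ into a holomorphic section of the dual of the Bergman bundle. The statement is then \cite[Theorem 1.1]{Ber09} for smooth $\Phi$, and it follows in general by decreasing approximation.

\section{Linearization of the Monge--Amp\`ere equation}\label{sect:linear}

In this section $\f\in\cC(p,B)$, $\mu=\MA(\f)=F\,dV$, and $q=n(p+1)>2$. We write $|\cdot|_s$ for the norm of $L^s(\mu)$, $\la\cdot,\cdot\ra$ for the inner product of $L^2(\mu)$, and $Q=Q_\f$. Put
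\[
\bar h=\int_Xh\,d\mu,\qquad h'=h-\log\int_Xe^h\,d\mu,\qquad H(h)=-\int_Xh'\,d\mu\geq0 .
\]
Constants depend on $p$ and $B$, but not otherwise on $\f$.

\subsection{The Green operator}

\begin{lemma}\label{lem:lip}
If $|h|_\infty\leq M$, then $\sup|S(h)|\leq C_M|h|_q$ and $H(h)\leq C_M|h|_2^2$.
\end{lemma}

\begin{proof}
We have $|h'|_\infty\leq2M$ and $|h'|_s\leq C_M|h|_s$ for $s\geq1$. Since $H(h)=\int(e^{h'}-1-h')\,d\mu$, the second bound follows. Put $p_1=(p+1)/2$, so that $np_1=q/2$. By the Cauchy--Schwarz inequality,
\[
\int_X|F^{1/n}-(e^{h'}F)^{1/n}|^{np_1}dV\leq C_M\int_XF^{p/2}\,F^{1/2}|h'|^{q/2}\,dV\leq C_M|h|_q^{q/2}.
\]
Now apply Theorem~\ref{thm:known}(2) with exponent $p_1$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $h\in L^\infty(\mu)$ and $u=S(h)$. For $0\leq j\leq n$,
\[
m_j:=\MA\big((\f+u)^{(j)},\f^{(n-j)}\big)=\Big(1+\frac jnh'\Big)\mu+\sigma_j,
\]
where $\sigma_j$ is a positive measure of mass $\frac jnH(h)$. Consequently, for $v\in\cD$ with $\bar v=0$,
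\begin{equation}\label{eq:key}
|Q(v,u)+\la v,h\ra|\leq H(h)\sup|v|,
\end{equation}
and
\begin{equation}\label{eq:E2}
\big|E(\f+u)-E(\f)-\tfrac12\la u,h\ra\big|\leq\tfrac12H(h)\sup|u| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mixed}, $m_j\geq e^{jh'/n}\mu\geq(1+jh'/n)\mu$. As $m_j$ has mass one, $\sigma_j$ has mass $\frac jnH(h)$. By \eqref{eq:ibp},
\[Q(v,u)=-n\int v\,d(m_1-m_0)=-\la v,h\ra-n\int v\,d\sigma_1,\]
which gives \eqref{eq:key}. Inserting the formula for $m_j$ in \eqref{eq:energy} and using $\bar u=0$ gives \eqref{eq:E2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\emph{Step 1: the Taylor formula.} Let $h,k\in L^\infty(\mu)$, and let $t>0$ satisfy $t|k|_\infty\leq1$. We evaluate $Q(S(h),S(tk)/t)$ by \eqref{eq:key} in its two possible ways. With Lemma~\ref{lem:lip} this gives
\begin{equation}\label{eq:sym}
|\la S(h),k\ra-\la h,S(tk)/t\ra|\leq C|k|_q\,H(h)+Ct\,|k|_2^2\sup|S(h)| .
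\end{equation}
Replacing $h$ by $sh$ and dividing by $s$, we get
\[
\la S(sh)/s,k\ra-\la h,S(tk)/t\ra=O(s+t)\qquad(s,t\downarrow0).
\]
The first term depends only on $s$ and the second only on $t$. So both converge, to a common limit $-b(h,k)$. The first expression is linear in $k$ and the second in $h$, and exchanging $h$ and $k$ exchanges them. Hence $b$ is bilinear and symmetric. Lemma~\ref{lem:lip} gives $|b(h,k)|\leq C|h|_q|k|_1$. Therefore $b(h,k)=\la Gh,k\ra$ for a linear operator $G=G_\f$ with
\begin{equation}\label{eq:Gbound}
|Gh|_\infty\leq C|h|_q,\qquad G1=0 .
\end{equation}
Letting $t\to0$ in \eqref{eq:sym} gives $|\la S(h)+Gh,k\ra|\leq C|k|_qH(h)$, which implies \eqref{eq:taylor}. Interpolating between \eqref{eq:taylor} and the two sup norm bounds, we obtain
\begin{equation}\label{eq:taylors}
|S(h)+Gh|_s\leq C_M|h|_q^{1+1/s}\qquad(1\leq s<\infty,\ |h|_\infty\leq M).
\end{equation}

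\emph{Step 2: compactness.} By \eqref{eq:Gbound}, symmetry and the Riesz--Thorin theorem, $G$ maps $L^a$ boundedly to $L^s$ whenever $1\leq a\leq s\leq\infty$ and $1/a-1/s\leq1/q$. In particular, for a fixed integer $N\geq q$,
\begin{equation}\label{eq:smooth}
|G^Nh|_\infty\leq C|h|_1 .
\end{equation}
For $0<t\leq1$, the set $\{-S(th)/t:|h|_\infty\leq1\}$ is uniformly precompact by Corollary~\ref{cor:compact}. By \eqref{eq:taylors}, $G$ therefore maps bounded subsets of $L^\infty$ to precompact subsets of $L^s$ for $s<\infty$. Given $1<s<\infty$, choose $a<s$ as above. By truncation, the unit ball of $L^s$ lies arbitrarily close in $L^a$ to bounded subsets of $L^\infty$. Hence $G$ is compact on $L^s$.

\emph{Step 3: the eigenvalues.} From \eqref{eq:key} and \eqref{eq:taylor}, as $t\downarrow0$,
\begin{equation}\label{eq:gram}
Q\big(S(th)/t,S(tk)/t\big)\to\la Gh,k\ra,\qquad Q\big(v,S(th)/t\big)\to-\la v-\bar v,h\ra\quad(v\in\cD).
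\end{equation}
Thus $G\geq0$, and the Cauchy--Schwarz inequality for $Q$ gives
\begin{equation}\label{eq:dual}
\la v-\bar v,h\ra^2\leq Q(v)\,\la Gh,h\ra .
\end{equation}
This extends to $h\in L^2$ by continuity. As $\cD$ is dense, $Gh=0$ forces $h$ to be constant. So $L^2(\mu)$ has an orthonormal basis $e_0=1,e_1,e_2,\dots$ with $Ge_i=e_i/\ell_i$ for $i\geq1$, where $1/C\leq\ell_1\leq\ell_2\leq\dots\to\infty$. The $e_i$ are bounded by \eqref{eq:smooth}.

Taking $h=\sum_{i=1}^m\ell_i\la v,e_i\ra e_i$ in \eqref{eq:dual} and letting $m\to\infty$ yields $Q(v)\geq\sum_{i\geq1}\ell_i\la v,e_i\ra^2$. Every $W$ in \eqref{eq:minmax} contains a nonzero element orthogonal to $e_0,\dots,e_{k-1}$, so $\Lambda_k\geq\ell_k$. Conversely, the functions $v_i=S(-t\ell_ie_i)/t\in\cD$ tend to $e_i$ in $L^2$, and $Q(v_i,v_j)\to\ell_i\delta_{ij}$ by \eqref{eq:gram}. Testing with the span of $1,v_1,\dots,v_k$ gives $\Lambda_k\leq\ell_k$.

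\emph{Step 4: continuity of the spectrum.} Let $\f_j\to\f$ in $\cC(p,B)$, with associated $\mu_j,S_j,G_j$. By Corollary~\ref{cor:compact}, $\int w\,d\mu_j\to\int w\,d\mu$ for every bounded Borel function $w$. For uniformly bounded Borel functions, write $w_j\rightsquigarrow w$ if $\int|w_j-w|\,d\mu_j\to0$. This depends only on the $\mu$-class of $w$, and inner products pass to such limits. We claim:
\begin{itemize}
\item[(A)] if $w_j\rightsquigarrow w$, then $G_jw_j\rightsquigarrow Gw$;
\item[(B)] if $w_j$ is uniformly bounded, then a subsequence of $G_jw_j$ converges in this sense.
\end{itemize}

For (A) we may take $w_j=w$, since the $G_j$ are uniformly bounded on $L^1(\mu_j)$. For fixed small $t$, Corollary~\ref{cor:compact} shows that $S_j(tw)\to S(tw)$ uniformly. Applying \eqref{eq:taylor} to $\f_j$ and to $\f$ gives $\limsup_j\int|G_jw-Gw|\,d\mu_j\leq Ct$. Now let $t\to0$.

For (B), pass to a subsequence along which $-mS_j(w_j/m)$ converges uniformly to some $z_m$, for every integer $m\geq1$. The $z_m$ are uniformly bounded, and $\limsup_j\int|G_jw_j-z_m|\,d\mu_j\leq C/m$. Hence $(z_m)$ is Cauchy in $L^1(\mu)$, and its limit has the required property.

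Apply the max--min principle for $G_j$ to the span of $e_1,\dots,e_k$. By (A), it gives $\limsup_j\Lambda_k(\f_j)\leq\Lambda_k(\f)$. By \eqref{eq:smooth}, the first $k$ nonconstant normalized eigenfunctions of $G_j$ are then uniformly bounded. By (B) and (A), along a subsequence of any given subsequence they converge to $k$ orthonormal eigenfunctions of $G$, with the limiting eigenvalues. This gives $\Lambda_k(\f)\leq\liminf_j\Lambda_k(\f_j)$.
\end{proof}

\subsection{The implicit function theorem}
Estimate \eqref{eq:taylors} requires $h$ to be bounded, but it controls the remainder only in $L^s$. A truncation lets us work in a single Banach space. Let $Y=L^{2q}(\mu)$ and $\Pi v=v-\bar v$. Fix $\tau\in C_c^\infty(\mathbb R)$ and define
\[\Sigma:Y\to Y,\qquad\Sigma(v)=S(\tau\circ v).\]
The operators $S$ and $G$ do not change when a constant is added to the base potential.

\begin{lemma}\label{lem:C1}
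The map $\Sigma$ has precompact image and satisfies $\sup|\Sigma(v+k)-\Sigma(v)|\leq C|k|_{2q}$. It is differentiable, with
\[D\Sigma(v)k=-\Pi\,G_{\f+\Sigma(v)}\big(\tau'(v)k\big),\]
and $D\Sigma$ is H\"older continuous of exponent $1/(2q)$. The constants depend only on $p,B,\tau$.
\end{lemma}

\begin{proof}
Put $\f_v=\f+\Sigma(v)$. Then $C^{-1}\mu\leq\MA(\f_v)\leq C\mu$. So the image of $\Sigma$ is precompact by Corollary~\ref{cor:compact}, and the preceding estimates hold at the base point $\f_v$, uniformly in $v$. If $S_v$ is the solution operator at $\f_v$, then
\[\Sigma(v+k)-\Sigma(v)=\Pi S_v(h),\qquad h=\tau(v+k)-\tau(v).\]
Here $|h|_\infty\leq C$, $|h|_q\leq C|k|_{2q}$ and $|h-\tau'(v)k|_q\leq C\min(|k|_{2q},|k|_{2q}^2)$. Lemma~\ref{lem:lip} gives the Lipschitz bound. With $D\Sigma$ defined by the stated formula, \eqref{eq:Gbound} and \eqref{eq:taylors} show that $R(v,k)=\Sigma(v+k)-\Sigma(v)-D\Sigma(v)k$ satisfies
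\[|R(v,k)|_{2q}\leq C|k|_{2q}^{1+1/(2q)}.\]
Finally,
\[\big(D\Sigma(v+l)-D\Sigma(v)\big)k=R(v,k+l)-R(v,l)-R(v+l,k).\]
Taking the supremum over $|k|_{2q}=|l|_{2q}$ proves the H\"older bound.
\end{proof}

\begin{theorem}\label{thm:ift}
Given $p>1$ and $A,B,\gamma>0$, there are $r,\varepsilon,C>0$ with the following property. Let $\f\in\cC(p,B)$ and $0\leq\lambda\leq A$, and assume $|\lambda-\Lambda_k(\f)|\geq\gamma$ for all $k\geq1$. If $|h|_\infty<\varepsilon$, there is exactly one $u$ with $\f+u\in\cH$ such that
\[
\MA(\f+u)\propto e^{h-\lambda u}\MA(\f),\qquad\bar u=0,\qquad\sup|u|\leq r .
\]
It satisfies $\sup|u|\leq C|h|_{2q}$. The map $h\mapsto u$ is of class $C^1$ from $L^\infty(\mu)$ to $L^{2q}(\mu)$, with derivative $-(1-\lambda G_\f)^{-1}G_\f$ at $0$.
\end{theorem}

\begin{proof}
On $L^2$ the operator $(1-\lambda G)^{-1}$ has norm at most $1+A/\gamma$. By \eqref{eq:smooth} and the identity
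\[(1-\lambda G)^{-1}=\sum_{i<N}(\lambda G)^i+(\lambda G)^N(1-\lambda G)^{-1},\]
it is also uniformly bounded on $Y$. Choose $\tau$ with $\tau(x)=x$ on $[-1,1]$. The map $(u,h)\mapsto u-\Sigma(h-\lambda u)$ has partial derivative $1-\lambda G$ in $u$ at the origin, and its derivative is uniformly H\"older by Lemma~\ref{lem:C1}.

The implicit function theorem in Banach spaces therefore provides uniform $r_0,\varepsilon,C$ such that, for $|h|_{2q}<\varepsilon$, this map has a unique zero with $|u|_{2q}\leq r_0$. This zero is $C^1$ in $h$ and satisfies $|u|_{2q}\leq C|h|_{2q}$. The Lipschitz bound for $\Sigma$ then gives $\sup|u|\leq C|h|_{2q}$. Choose $r\leq\min(r_0,1/(2A))$, and decrease $\varepsilon$ so that $\varepsilon\leq1/2$ and $C\varepsilon\leq r$. For $\sup|u|\leq r$ and $|h|_\infty<\varepsilon$ the truncation has no effect, so the zeros are exactly the solutions of the stated equation.
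\end{proof}

\section{Uniqueness and stability of twisted K\"ahler--Einstein currents}\label{sect:unique}

\subsection{A priori estimates}
We connect \eqref{eq:MF} to a Calabi--Yau equation by the path
\begin{equation}\label{eq:path}
\MA(\f)\propto e^{-\lambda(s\f+(1-s)V_\theta)}f\,dV,\qquad\f\in\cH_0,\quad0\leq s\leq1 .
\end{equation}
In case (b) we must bound all solutions, and not only the maximizers of $\cL_\lambda$. The next lemma does this. Its proof uses the dual norm argument of Berndtsson and Lempert \cite{BL}. A related use of Berndtsson's theorem without positivity of the twist appears in \cite{Zha}.

\begin{lemma}\label{lem:reverse}
Let $0\leq\lambda\leq A$, and let $\psi\leq A$ be an $A\omega_X$-psh function. If $\f\in\cH_0$ satisfies $\MA(\f)=Z^{-1}e^{-\lambda\f-\psi}dV$ for a constant $Z>0$, then
\[-\lambda E(\f)\leq\log Z+C(A).\]
\end{lemma}

\begin{proof}
Let $\f_t\leq0$ be the geodesic from $\f$ to $V_\theta$, and put $Z(t)=\int_Xe^{-\lambda\f_t-\psi}dV$. Take a finite partition of unity $(\chi_i)$ subordinate to coordinate charts, in which $dV=J_i\,dz$ with $dz$ Lebesgue measure. For small $r>0$ let $\kappa(z)=c_re^{-|z|^2/r^2}$, normalized by $\int_{|z|<r}\kappa=1$. Set
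\[w_t=\sum_i\chi_i*\big(\mathbf 1_{\{|z|<re^t\}}\kappa\big),\qquad0\leq t\leq1,\]
each convolution being taken in its own chart. As $r\to0$, $w_0\to1$ in $C^2(X)$. For $y\in{\rm supp}\,\chi_i$ put
\[\Phi_t(z)=\lambda\f_t(z)+\psi(z)-\log\big(\kappa(z-y)J_i(z)/w_0(z)\big).\]
Fix $r=r(A)$ so small that $w_0\geq1/2$ and that the term $|z-y|^2/r^2$ makes $\Phi$ psh on $\mathbb S\times\{|z-y|<3r\}$. Then $\Phi\leq C$ there, and $w_t\leq e^{Ct}w_0$. The integrals $Z^{i,y}_t=\int_{|z-y|<re^t}e^{-\Phi_t}dz$ satisfy $Z_0^{i,y}\leq CZ$ and
\begin{equation}\label{eq:average}
\sum_i\int\chi_i(y)Z_t^{i,y}\,dy=\int_Xe^{-\lambda\f_t-\psi}\,\frac{w_t}{w_0}\,dV\leq e^{Ct}Z(t),
\end{equation}
with equality at $t=0$.

Fix $i,y$ and drop them from the notation. Apply Theorem~\ref{thm:bern}(1) to $\xi=\mathbf 1_{\{|z-y|<r\}}e^{-\Phi_0}dz$. Since $\Phi_t$ is Lipschitz in $t$, the Cauchy--Schwarz inequality gives $\limsup_{t\to0}N(t)\leq\log Z_0$. For $t\geq1/2$, the mean value inequality and $\Phi\leq C$ give $N(t)\leq\log(CZ_0^2)$. By convexity, $e^{N(t)}\leq Z_0(CZ_0)^t$. On the other hand, testing with a constant function gives $Z_0^2\leq e^{N(t)}Z_t$. Hence
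\[Z_t\geq Z_0(CZ_0)^{-t}\geq Z_0(C'Z)^{-t}.\]
By \eqref{eq:average}, $Z(t)\geq Z\,(C''Z)^{-t}$, with equality at $t=0$. Differentiating there gives $\lambda\int\dot\f_0\,\MA(\f)\leq\log Z+\log C''$. We conclude by \eqref{eq:slope}.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $(\lambda,f)$ be subcritical. There are $p>1$ and $B$ such that $\|e^{-\lambda V_\theta}f\|_p\leq B$ and all solutions of \eqref{eq:path}, $0\leq s\leq1$, belong to $\cC(p,B)$. The constants can be chosen uniformly along an admissible approximation.
\end{proposition}

\begin{proof}
Let $\lambda'>\lambda$, and let $p>1$ be so close to $1$ that $a=p\lambda/\lambda'<1$ and $f\in L^{(p-a)/(1-a)}$. For $u\in\PSH_0$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|e^{-\lambda u}f\|_p^p\leq C\Big(\int_Xe^{-\lambda'u}f\,dV\Big)^a .
\end{equation}
Let $\f$ solve \eqref{eq:path} and put $u=s\f+(1-s)V_\theta$. Then $u\in\cH_0$, since $\f\leq u\leq0$. Also $Z:=\int e^{-\lambda u}f\,dV\geq1$. So it is enough to bound $\int e^{-\lambda'u}f\,dV$ for some $\lambda'>\lambda$. In case (a) this is the definition of $\alpha(f)$.

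In case (b), choose $\lambda'>\lambda$ with $\cL_{\lambda'}\leq C$ on $\cH$, and choose $0<\lambda''<\min(\lambda,\alpha(f))$. Interpolating between $\lambda''$ and $\lambda'$, we find $\beta\in(0,\lambda)$ such that
\begin{equation}\label{eq:coercive}
\log\int_Xe^{-\lambda v}f\,dV\leq\beta|E(v)|+C,\qquad v\in\cH_0 .
\end{equation}
Apply Lemma~\ref{lem:reverse} with $s\lambda$ and $\psi+(1-s)\lambda V_\theta$ in place of $\lambda$ and $\psi$. By concavity of $E$,
\[\lambda|E(u)|\leq s\lambda|E(\f)|\leq\log Z+C\leq\beta|E(u)|+C .\]
Thus $E(u)$ is bounded, and $\cL_{\lambda'}(u)\leq C$ gives the required bound. The same bound holds for $u=V_\theta$.

Along (a$'$) the conclusion is part of the hypothesis. Along (b$'$) all the constants above are uniform.
\end{proof}

We record a consequence. Let $(\lambda_j,f_j)$ be an admissible approximation and let $u_j\to u$ uniformly in $\cH$. Then
\begin{equation}\label{eq:weak}
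e^{-\lambda_ju_j}f_j\to e^{-\lambda u}f\quad\text{weakly in }L^p(dV).
\end{equation}
Indeed, the sequence is bounded in $L^p$ and converges weakly on each set $\{V_\theta>-k\}$. Together with Corollary~\ref{cor:compact}, this gives:
\begin{itemize}
\item[$(*)$] every sequence of solutions for $(\lambda_j,f_j)$ has a subsequence converging uniformly to a solution for $(\lambda,f)$.
\end{itemize}

\begin{lemma}\label{lem:max}
If $(\lambda,f)$ is subcritical, some solution of \eqref{eq:MF} has $\Lambda_1(\f)\geq\lambda$.
\end{lemma}

\begin{proof}
For $u\in\cH_0$ define $Tu\in\cH_0$ by $\MA(Tu)\propto e^{-\lambda u}f\,dV$. With $\nu=\MA(Tu)$, \eqref{eq:concave} and Jensen's inequality give the usual monotonicity of the Ricci iteration \cite{Rub,BBEGZ}:
\[
\cL_\lambda(Tu)-\cL_\lambda(u)\geq\lambda\int_X(Tu-u)\,d\nu+\log\int_Xe^{-\lambda(Tu-u)}d\nu\geq0 .
\]
If equality holds, then $Tu-u$ is constant $\nu$-almost everywhere, so $Tu$ solves \eqref{eq:MF}.

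Let $u_j\in\cH_0$ be a maximizing sequence for $\cL_\lambda$. In case (b), $E(u_j)$ is bounded by \eqref{eq:coercive}. In both cases, \eqref{eq:holder} shows that $Tu_j$ stays in some $\cC(p,B)$. A uniform limit $u$ of a subsequence is a maximizer. Hence $\f=Tu$ is both a maximizer and a solution.

Use the notation of Section~\ref{sect:linear} at $\f$, and put $u_\varepsilon=S(-\varepsilon\Lambda_1e_1)$. Then $\bar u_\varepsilon=0$, $\sup|u_\varepsilon|=O(\varepsilon)$ and $|u_\varepsilon-\varepsilon e_1|_1=O(\varepsilon^2)$. By \eqref{eq:E2},
\begin{equation}\label{eq:second}
E(\f+u_\varepsilon)-E(\f)=-\tfrac12\Lambda_1\varepsilon^2+O(\varepsilon^3).
\end{equation}
Also $\log\int e^{-\lambda u_\varepsilon}d\mu=\frac12\lambda^2\varepsilon^2+O(\varepsilon^3)$. Therefore
\[0\geq\cL_\lambda(\f+u_\varepsilon)-\cL_\lambda(\f)=\tfrac12\lambda(\lambda-\Lambda_1)\varepsilon^2+O(\varepsilon^3).\qedhere\]
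\end{proof}

\subsection{Counting the solutions}
We use the standard properties of the Leray--Schauder index; see \cite[Chapter 2]{Dei}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
(1) This follows from Lemma~\ref{lem:max} and from $(*)$ applied to a constant sequence.

(2) Let $\f_0$ solve \eqref{eq:path} for $s=0$, and take it as the base point in Section~\ref{sect:linear}. Put $h_0=\lambda(V_\theta-\f_0)$, a bounded function. Through $u=\Pi(\f-\f_0)$, the solutions of \eqref{eq:path} correspond to those of
\[u=S\big(s(h_0-\lambda u)\big).\]
By Proposition~\ref{prop:apriori} they all satisfy $|h_0-\lambda u|_\infty\leq M$ for some $M$. Choose $\tau$ with $\tau(x)=x$ on $[-M-1,M+1]$, and set $K_s(u)=\Sigma(s(h_0-\lambda u))$. By Lemma~\ref{lem:C1}, this is a compact homotopy on $Y$.

Let $\mathcal Z\subset[0,1]\times Y$ be the set of solutions $(s,u)$. It consists of the fixed points with $|h_0-\lambda u|_\infty\leq M$, so it is compact. By the Lipschitz bound in Lemma~\ref{lem:C1}, any fixed point close to $\mathcal Z$ has $|h_0-\lambda u|_\infty\leq M+1$, and hence lies in $\mathcal Z$. By homotopy invariance, the total index of the slice $\mathcal Z_s$ is independent of $s$. It equals $1$, because $K_0\equiv0$.

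At the point of $\mathcal Z_1$ corresponding to $\f$ we have $DK_1=\lambda\Pi G_\f$. This operator kills the constants and acts as $\lambda G_\f$ modulo constants. Its nonzero eigenvalues are therefore $\lambda/\Lambda_k(\f)$, $k\geq1$. They are semisimple, since $G_\f$ is self-adjoint on $L^2(\MA(\f))\supset Y$ and has bounded eigenfunctions. If $\f$ is nondegenerate, it is thus an isolated fixed point of index $(-1)^{\ind(\f)}$. This proves (2).

(3) If $h_j\to h$ in $C^\infty(X)$, the corresponding densities form an admissible approximation. So openness follows from $(*)$, the continuity of the $\Lambda_k$, and the fact that $\Lambda_k\to\infty$.

Subcriticality is preserved when $f$ is multiplied by a smooth positive function, so it suffices to prove density near $h=0$. Consider
\[\mathcal F(u,h)=u-\Sigma(h_0+h-\lambda u).\]
At a point $(u,0)$ corresponding to a solution $\f$, the operator $D_u\mathcal F=1-\lambda\Pi G_\f$ is Fredholm of index zero. Its image is the orthogonal complement in $Y$, with respect to $\MA(\f)$, of $\mathcal N=\ker(1-\lambda G_\f)$. For $e\in\mathcal N$,
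\[\int_X(D_h\mathcal F\cdot h)\,e\,\MA(\f)=\lambda^{-1}\int_Xhe\,\MA(\f).\]
Smooth functions are dense in $L^2(\MA(\f))$. Hence $D\mathcal F$ is onto when $h$ ranges over a suitable finite-dimensional space $W\subset C^\infty(X)$. Since $\mathcal Z_1$ is compact and $D\mathcal F$ is continuous, one $W$ works on a neighborhood of $\mathcal Z_1\times\{0\}$ in $Y\times W$.

In this neighborhood $\mathcal F^{-1}(0)$ is a $C^1$ manifold of dimension $\dim W$. By $(*)$ it contains all solutions for small $h\in W$. Sard's theorem holds for $C^1$ maps between manifolds of equal dimension, so almost every small $h$ is a regular value of the projection to $W$. For such $h$, the operator $D_u\mathcal F$ is invertible at every solution. This is nondegeneracy.

(4) If every solution has $\Lambda_1>\lambda$, then all are nondegenerate of index zero, and (2) shows that there is only one. A solution with $\Lambda_1<\lambda$ differs from the one provided by Lemma~\ref{lem:max}.
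\end{proof}

\subsection{Stability under weak convergence}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
(1) Let $\f$ be one of the finitely many solutions for $(\lambda,f)$. Define $\f_j\in\cH_0$ by
\[\MA(\f_j)\propto e^{-\lambda_j\f}f_j\,dV .\]
By \eqref{eq:weak} and Corollary~\ref{cor:compact}, the $\f_j$ lie in a fixed $\cC(p,B)$ and converge uniformly to $\f$. By Theorem~\ref{thm:linear}, there is $\gamma>0$ with $|\lambda_j-\Lambda_k(\f_j)|\geq\gamma$ for all $k\geq1$ and all large $j$. Up to an additive constant, $\f_j+u$ is a solution for $(\lambda_j,f_j)$ exactly when
\[\MA(\f_j+u)\propto e^{h_j-\lambda_ju}\MA(\f_j),\qquad h_j=\lambda_j(\f-\f_j).\]
Here $h_j\to0$ uniformly, and the constants in Theorem~\ref{thm:ift} do not depend on $j$. So there is a fixed uniform neighborhood of $\f$ that contains exactly one solution for $(\lambda_j,f_j)$ when $j$ is large, and this solution tends to $\f$. By $(*)$ there are eventually no solutions outside these neighborhoods. The indices agree by the continuity of the $\Lambda_k$.

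(2) If every solution has $\Lambda_1>\lambda$, apply (1) and Theorem~\ref{thm:count}(4). Conversely, suppose that a solution $\f$ has $\Lambda_1(\f)\leq\lambda$. Put $\lambda_j=\lambda+1/j$, and let $f_j$ be the density proportional to $e^{\f/j}f$. Then $f_j\to f$ in $L^1$. For large $j$ we have $f_j\leq2f$ and $\lambda_j<\alpha(f)\leq\alpha(f_j)$. By \eqref{eq:holder}, a tail of this sequence satisfies (a$'$). The same $\f$ is a solution for $(\lambda_j,f_j)$, and $\Lambda_1(\f)<\lambda_j$. By Theorem~\ref{thm:count}(4), it is not the only one.
\end{proof}

\subsection{Positive twists}
The Bochner formula is not available for $\theta_\f$. We use convexity instead, and obtain the strict inequality by moving the twist together with the potential.

\begin{proof}[Proof of Theorem~\ref{thm:lich}]
The class of $\ric\omega_X$ is $\lambda\{\theta\}+\{\eta\}$, which is big, so $X$ is projective. Let $\f$ be a solution. It lies in some $\cC(p,B)$ by Proposition~\ref{prop:apriori}, and we use the notation of Section~\ref{sect:linear} at $\f$.

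Let $U$ be the open set, possibly empty, where $\eta$ locally dominates a K\"ahler form. Let $a$ be a smooth function with compact support in $U$. For real $s$ put $a_t=tsa+C_at^2s^2$. On $\mathbb S\times X$,
\[\ddc a_t\geq ts\,\ddc a-\frac1{2C_a}\,da\wedge d^ca .\]
Hence $\eta+\ddc a_t\geq0$ if $C_a$ is large and $|s|$ is small. Let $\f_t$ be the geodesic from $\f$ to some $\f+u\in\cH$. By Theorem~\ref{thm:bern}(2), applied to $\lambda\f_t+\psi+a_t$, the function
\[g(t)=-\log\int_Xe^{-\lambda(\f_t-\f)-a_t}\,d\mu\]
is convex. As $g(0)=0$, \eqref{eq:slope} gives $g(1)\geq g'(0)\geq\lambda(E(\f+u)-E(\f))+s\bar a$. That is,
\[
\lambda\big(E(\f+u)-E(\f)\big)+\log\int_Xe^{-\lambda u-s(a-\bar a)}d\mu\leq C_as^2 .
\]
Take $u=S(-\varepsilon\Lambda_1e_1)$ and $s=\varepsilon b$ with $b\in\mathbb R$. The expansion \eqref{eq:second} holds at every base point. Dividing by $\varepsilon^2/2$ and letting $\varepsilon\to0$, we get
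\[
\lambda(\lambda-\Lambda_1)+2\lambda b\,\la e_1,a\ra+b^2|a-\bar a|_2^2\leq2C_ab^2\qquad\text{for all }b\in\mathbb R .
\]
The choice $b=0$ gives $\Lambda_1\geq\lambda$. If $\Lambda_1=\lambda$, then letting $b\to0$ from both sides gives $\la e_1,a\ra=0$ for every $a$. So $e_1=0$ $\mu$-almost everywhere on $U$, which is impossible when $U$ has full measure. The last assertions follow from Theorems~\ref{thm:count}(4) and \ref{thm:stable}(1).
\end{proof}

\end{document}
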